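\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\RCD}{RCD}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\mathsf{d}}
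\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Red}{\mathcal{F}}
\newcommand{\Vect}{\mathcal{V}}
\newcommand{\hodge}{\mathsf{h}}

\begin{document}

\title[Constancy in codimension one via the heat kernel]
{Constancy of the dimension in codimension one on $\RCD(K,N)$ spaces via the heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bru\`e, Pasqualetto and Semola: on an $\RCD(K,N)$ space of essential dimension $n$, perimeter measures and total variations of $\BV$ functions are concentrated on the $n$-regular set. The H\"older continuity of tangent cones along geodesics, on which the original proof rests, is replaced by an estimate for the heat kernel on the diagonal. This estimate comes from the Cauchy--Schwarz inequality applied to the deficit in the Bakry--\'Emery inequality. The same argument proves the existence of the essential dimension.
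\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By De Giorgi's theorem \cite{DeGiorgi55}, a set of finite perimeter $E\subset\setR^n$ blows up to a half-space at $\abs{D\chi_E}$-almost every point. When $\setR^n$ is replaced by an $\RCD(K,N)$ metric measure space $(X,\dist,\meas)$, with $K\in\setR$ and $1\le N<\infty$, the ambient space has to be blown up together with the set, and the dimension of the limit becomes part of the problem.

Let $\Reg_k$ be the set of points where the only tangent to $(X,\dist,\meas)$ is $\setR^k$. Mondino and Naber \cite{MondinoNaber19} showed that these sets cover $\meas$-almost all of $X$. Bru\`e and Semola \cite{BrueSemola20}, after the work of Colding and Naber \cite{ColdingNaber12} on Ricci limits, showed that
\begin{equation}\label{eq:essdim}
\meas(X\setminus\Reg_n)=0
\end{equation}
for one integer $n$, the \emph{essential dimension} of $X$. In codimension one, Bru\`e, Pasqualetto and Semola obtained the following version of De Giorgi's theorem, building on \cite{ABS19}. Here $\Red_kE$ is the set of points where the only blow-up of $(X,\dist,\meas,E)$ is a half-space in $\setR^k$, see Section~\ref{sec:bv}.

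\begin{theorem}[Theorem 3.2 in \cite{BPS19}]\label{thm:DG}
Let $E$ be a set of finite perimeter in an $\RCD(K,N)$ space. Then $\abs{D\chi_E}$ is concentrated on $\bigcup_{1\le k\le N}\Red_kE$.
\end{theorem}

Since $\abs{D\chi_E}$ is singular with respect to $\meas$, \eqref{eq:essdim} does not tell which values of $k$ occur. The question was raised in \cite{BPS19} and settled by the same authors in \cite[Theorems 1.3 and 3.1]{BPS21}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[See Theorem~\ref{thm:main} and Corollary~\ref{cor:main} below]\label{thm:intro}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space of essential dimension $n$. Let $E\subset X$ have finite perimeter and let $f\in\BV(X)$. Then:
\begin{itemize}
\item[i)] $\abs{D\chi_E}(\Red_kE)=0$ and $\abs{Df}(\Reg_k)=0$ for every $k\neq n$;
\item[ii)] $\abs{D\chi_E}$ and $\abs{Df}$ are concentrated on $\Reg_n$.
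\end{itemize}
\end{theorem}

The constancy of the dimension is statement i). Besides basic calculus, we prove it with two standard facts: the Gaussian bounds for the heat kernel, and the Bakry--\'Emery inequality for the heat flow of vector fields. Theorem~\ref{thm:DG} serves only to pass from i) to ii). We quote \eqref{eq:essdim} for convenience, but it also follows from our argument and \cite{MondinoNaber19}, see Remark~\ref{rem:essdim}.

\subsection*{The heat kernel as a measure of the dimension}
Let $p_t$ be the heat kernel and set $q_t(x):=p_{2t}(x,x)$. The proof consists of three observations.
\begin{itemize}
\item The locally Lipschitz functions $n_j:=j^{-1}\log_2q_{4^{-j}}$ converge to $k$ at \emph{every} point of $\Reg_k$.
\item If the vector field $v$ has been smoothed by the heat flow, then $v\cdot\nabla\log q_t$ stays bounded in $L^2(\meas)$ as $t\downarrow0$. Hence $v\cdot\nabla n_j\to0$ in $L^2(\meas)$.
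\item Such vector fields suffice to compute total variations. An integration by parts then turns the convergence of $n_j$ to $n$ with respect to $\meas$ into convergence with respect to $\abs{Df}$.
\end{itemize}

\subsection*{Relation with previous work}
The proof in \cite{BPS21} is a brief deduction from two results. One is the H\"older continuity of tangent cones along geodesics, extended from Ricci limits \cite{ColdingNaber12} to $\RCD(K,N)$ spaces in a long and delicate paper of Deng \cite{Deng25}. The other is the description of $\BV$ by test plans concentrated on geodesics \cite{NPS23}, which is applied through Deng's non-branching theorem. We use neither of them, and Section~\ref{sec:constancy} involves no test plans, Lagrangian flows, Hessians or splitting maps.

Recently Ren \cite{Ren26} proved that $\Reg_k$ is empty for $k\neq n$ on Ricci limit spaces, by an analysis carried out in the $\RCD$ setting. This pointwise conclusion is stronger than i), and we do not recover it. Its proof is considerably longer: it combines a corrected $W$-entropy, Hessian estimates based on splitting maps, and an identification of the derivative of the logarithmic density of $\meas$.

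Several ideas below have precedents. Differentiating a kernel along Sobolev vector fields, and reading the dimension from its asymptotics, is the strategy of \cite{BrueSemola20}, where the kernel is the Green function. The closest statement to our Proposition~\ref{prop:key} is in \cite{Ren26}, where a regularization of the logarithmic density, built from a Green function on $X\times\setR^3$, is shown to have directional derivatives bounded in $L^2_{\loc}$. The volume asymptotics in Lemma~\ref{lem:dimension} appear there too. The heat kernel on the diagonal was used to study the density of $\meas$ in \cite{BGHZ23}. Lemma~\ref{lem:commutator} is a pointwise relative of the commutator estimate of Ambrosio and Trevisan \cite{AmbrosioTrevisan14}. Finally, the use of the Hodge heat flow to smooth the vector fields which compute a total variation comes from \cite[Section 2]{BPS19}.

\section{Preliminaries}

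\subsection{Calculus tools and heat flows}
Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $N<\infty$, which is not a point and whose measure has full support. In particular $X$ is proper and geodesic. Lowering $K$, we assume $K<0$. The letter $C$ stands for positive constants depending only on $K$ and $N$, and $\norm{\cdot}_p$ is the norm in $L^p(\meas)$.

We refer to \cite{AGS14,Gigli18} for the Sobolev space $H^{1,2}(X)$, the tangent module $L^2(TX)$, the calculus rules for the gradient, and the heat semigroup $P_t$. Recall that $P_t$ preserves integrals, and that Sobolev functions with $\abs{\nabla f}\le L$ have an $L$-Lipschitz representative (the Sobolev-to-Lipschitz property). The gradient of a locally Lipschitz function is defined by locality, and its norm agrees $\meas$-a.e.\ with the slope \cite{Cheeger99}. For $v\in L^2(TX)$, we write $v\in D(\div)$ if there is $\div v\in L^2(\meas)$ such that
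\[
\int\varphi\div v\di\meas=-\int v\cdot\nabla\varphi\di\meas\qquad\text{for every $\varphi\in H^{1,2}(X)$}\,.
\]

Let $\hodge_t$ be the heat flow of the Hodge Laplacian, with $1$-forms and vector fields identified. We need only the following properties.

\begin{theorem}[Section 3.6 and Proposition 3.6.10 in \cite{Gigli18}]
The operators $(\hodge_t)_{t\ge0}$ form a strongly continuous semigroup of self-adjoint contractions of $L^2(TX)$. For every $f\in H^{1,2}(X)$ and $v\in L^2(TX)$,
\begin{equation}\label{eq:BE}
\hodge_t\nabla f=\nabla P_tf\,,\qquad\abs{\hodge_tv}^2\le e^{-2Kt}P_t\big(\abs{v}^2\big)\quad\text{$\meas$-a.e.}
\end{equation}
\end{theorem}

We shall work with the class of smoothed vector fields
\[
\Vect:=\{\hodge_sw\,:\,s>0,\ w\in L^2(TX)\}\,.
\]
Let $v=\hodge_sw\in\Vect$. Since $(1-e^{-t\lambda})e^{-s\lambda}\le t/s$ for $\lambda\ge0$, the spectral theorem gives
\begin{equation}\label{eq:speed}
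\norm{v-\hodge_tv}_2\le\frac ts\norm{w}_2\,.
\end{equation}
It also gives $\norm{\nabla P_sf}_2\le s^{-1/2}\norm{f}_2$. Thus $f\mapsto\int w\cdot\nabla P_sf\di\meas$ is a bounded functional on $L^2(\meas)$, and by \eqref{eq:BE} it equals $\int v\cdot\nabla f\di\meas$ on $H^{1,2}(X)$. Hence $v\in D(\div)$ and
\begin{equation}\label{eq:duality}
\int w\cdot\nabla P_sf\di\meas=-\int f\div v\di\meas\qquad\text{for every $f\in L^2(\meas)$}\,.
\end{equation}

\subsection{Heat kernel bounds and regular points}
The semigroup $P_t$ has a continuous symmetric kernel $p_t(x,y)$. We write
\[
p_t^x:=p_t(x,\cdot)\in H^{1,2}(X)\,,\qquad q_t(x):=p_{2t}(x,x)=\norm{p_t^x}_2^2\,,
\]
and for $f\in L^2(\meas)$ we always use the representative $P_tf(x)=\int p_t^xf\di\meas$. By \cite[Theorem 1.2 and Corollary 1.2]{JLZ16}, for $0<t\le2$ and $x\in X$,
\begin{equation}\label{eq:gauss}
\frac{e^{-\dist(x,y)^2/(3t)}}{C\,\meas(B_{\sqrt t}(y))}\le p_t^x(y)\le\frac{Ce^{-\dist(x,y)^2/(5t)}}{\meas(B_{\sqrt t}(y))}\,,\qquad
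\abs{\nabla p_t^x}(y)\le\frac{Ce^{-\dist(x,y)^2/(5t)}}{\sqrt t\,\meas(B_{\sqrt t}(y))}\,,
\end{equation}
for every $y$ and for $\meas$-a.e.\ $y$, respectively. The next two lemmas record standard consequences.

\begin{lemma}\label{lem:kernel}
For $0<t\le1$ and $x\in X$,
\begin{equation}\label{eq:kernel}
C^{-1}\le q_t(x)\,\meas(B_{\sqrt t}(x))\le C\,,\qquad\norm{p_t^x}_\infty+\sqrt t\norm{\nabla p_t^x}_\infty\le Cq_t(x)\,.
\end{equation}
Moreover, $x\mapsto p_t^x\in L^2(\meas)$ is Lipschitz on every ball. In particular $q_t$, $\log q_t$ and $P_tf$, for $f\in L^2(\meas)$, are locally Lipschitz.
\end{lemma}

\begin{proof}
The Bishop--Gromov inequality gives $\meas(B_{2r}(x))\le Ce^{C\dist(x,y)/r}\meas(B_r(y))$ for all $x,y\in X$ and $r\le1$. Together with \eqref{eq:gauss}, this proves \eqref{eq:kernel}.

Let $B$ be a ball with centre $o$, and let $\eta\in\Lip_c(X)$ be equal to $1$ on $B$. By \eqref{eq:gauss}, we have $\norm{\nabla(\eta p_t^y)}_\infty\le Me^{-\dist(o,y)^2/(6t)}$ with $M$ independent of $y$. The Sobolev-to-Lipschitz property and the symmetry of $p_t$ yield
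\[
\abs{p_t^x(y)-p_t^z(y)}\le M\dist(x,z)\,e^{-\dist(o,y)^2/(6t)}\qquad\text{for $x,z\in B$ and $y\in X$}\,.
\]
The last factor is square integrable in $y$, because volumes of balls grow at most exponentially.
\end{proof}

By definition, $x$ belongs to the Borel set $\Reg_k$ if the spaces $(X,r^{-1}\dist,\meas(B_r(x))^{-1}\meas,x)$ converge as $r\downarrow0$, in the pointed measured Gromov--Hausdorff sense, to $\setR^k$ with a multiple of the Lebesgue measure. For integers $j\ge1$ we set
\[
n_j:=\frac1j\log_2q_{4^{-j}}\,.
\]

\begin{lemma}\label{lem:dimension}
For every $x\in\Reg_k$ we have $n_j(x)\to k$ as $j\to\infty$.
\end{lemma}

\begin{proof}
Let $a_j:=-\log_2\meas(B_{2^{-j}}(x))$. Since Euclidean spheres are negligible, the convergence of the rescaled spaces implies $\meas(B_{r/2}(x))/\meas(B_r(x))\to2^{-k}$. Thus $a_{j+1}-a_j\to k$, and so $a_j/j\to k$. Finally, $\abs{jn_j(x)-a_j}\le C$ by \eqref{eq:kernel}.
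\end{proof}

\subsection{Functions of bounded variation and sets of finite perimeter}\label{sec:bv}
For $f\in L^1_{\loc}(\meas)$ and $A\subset X$ open, let
\[
\abs{Df}(A):=\inf\Big\{\liminf_{i\to\infty}\int_A\abs{\nabla f_i}\di\meas\,:\,f_i\in\Lip_{\loc}(A),\ f_i\to f\text{ in }L^1_{\loc}(A,\meas)\Big\}\,.
\]
If $\abs{Df}(X)<\infty$, this set function extends to a finite Borel measure \cite{Miranda03}. In this case we write $f\in\BV(X)$ when $f\in L^1(\meas)$, and we say that $E$ has finite perimeter when $f=\chi_E$. For $f\in\BV(X)$, the coarea formula \cite[Proposition 4.2]{Miranda03} states that almost every superlevel set has finite perimeter and that
\begin{equation}\label{eq:coarea}
\abs{Df}(A)=\int_{\setR}\abs{D\chi_{\{f>r\}}}(A)\di r\qquad\text{for every Borel set $A\subset X$}\,.
\end{equation}

\begin{remark}\label{rem:approx}
If $f\in\BV(X)$ is bounded and compactly supported, there are Lipschitz functions $f_i$, supported in a fixed compact set, such that $f_i\to f$ in $L^2(\meas)$ and
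\[
\int g\abs{\nabla f_i}\di\meas\to\int g\di\abs{Df}\qquad\text{for every continuous $g\colon X\to\setR$}\,.
\]
Indeed, take an optimal sequence for $\abs{Df}(X)$, truncate it at $\pm\norm{f}_\infty$, and multiply it by a cut-off function equal to $1$ near the support of $f$. The new sequence is still optimal. So the total masses converge, while $\abs{Df}(A)\le\liminf_i\int_A\abs{\nabla f_i}\di\meas$ for every open set $A$. These two properties give the weak convergence.
\end{remark}

Following \cite{ABS19}, a \emph{blow-up} of a set of finite perimeter $E$ at $x$ consists of a tangent space to $X$ at $x$ and a subset of it, of positive measure and locally finite perimeter, to which $E$ converges in $L^1_{\loc}$ along the same sequence of radii. We write $x\in\Red_kE$ if $(\setR^k,\{x_k>0\})$ is the unique blow-up at $x$, up to isomorphism. At $\abs{D\chi_E}$-a.e.\ point, every sequence of radii tending to $0$ has a subsequence producing a blow-up. This follows from the density estimates of \cite{Ambrosio02} and the compactness of sets of bounded perimeter, see \cite[Corollary 3.4 and Section 4]{ABS19}. Consequently
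\begin{equation}\label{eq:FkRk}
\abs{D\chi_E}(\Red_kE\setminus\Reg_k)=0\,.
\end{equation}

\section{Constancy of the dimension}\label{sec:constancy}

This section contains the proof of Theorem~\ref{thm:intro}. Its core is the following statement.

\begin{theorem}\label{thm:main}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space of essential dimension $n$. Let $f\in\BV(X)$, or let $f$ be the characteristic function of a set of finite perimeter. Then $\abs{Df}(\Reg_k)=0$ for every $k\neq n$.
\end{theorem}

We deduce it from two propositions, which are proved afterwards. The first says that $\log q_t$, although it diverges as $t\downarrow0$, has bounded derivatives along the fields in $\Vect$.

\begin{proposition}\label{prop:key}
For every $v\in\Vect$ we have $\sup_{0<t\le1}\norm{v\cdot\nabla\log q_t}_2<\infty$.
\end{proposition}

The second carries information from the reference measure to total variation measures.

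\begin{proposition}\label{prop:transfer}
Let $g_j\colon X\to[0,1]$ be locally Lipschitz functions such that $g_j\to1$ $\meas$-a.e.\ and $\norm{v\cdot\nabla g_j}_2\to0$ for every $v\in\Vect$. Then, for every bounded and compactly supported $f\in\BV(X)$,
\[
\lim_{j\to\infty}\int(1-g_j)\di\abs{Df}=0\,.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:coarea} it is enough to treat a set $E$ of finite perimeter. If $\eta\in\Lip_c(X)$ equals $1$ on an open ball, then $\eta\chi_E\in\BV(X)$, and $\abs{D(\eta\chi_E)}=\abs{D\chi_E}$ on that ball. So we may assume that $f\in\BV(X)$ is bounded and compactly supported. Define
\begin{equation}\label{eq:gj}
g_j:=\max\{1-\abs{n_j-n},0\}\,.
\end{equation}
By Lemma~\ref{lem:dimension}, $g_j\to1$ on $\Reg_n$, hence $\meas$-a.e., while $g_j\to0$ at every point of $\Reg_k$ for $k\neq n$. For $v\in\Vect$, the chain rule and Proposition~\ref{prop:key} give
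\[
\norm{v\cdot\nabla g_j}_2\le\frac1j\norm{v\cdot\nabla\log_2q_{4^{-j}}}_2\to0\,.
\]
By Fatou's lemma and Proposition~\ref{prop:transfer}, $\abs{Df}(\Reg_k)\le\liminf_j\int(1-g_j)\di\abs{Df}=0$.
\end{proof}

\begin{corollary}\label{cor:main}
If $E$ has finite perimeter, then $\abs{D\chi_E}(\Red_kE)=0$ for every $k\neq n$, and $\abs{D\chi_E}$ is concentrated on $\Red_nE\cap\Reg_n$. If $f\in\BV(X)$, then $\abs{Df}$ is concentrated on $\Reg_n$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main} and \eqref{eq:FkRk}. The second follows from the first, Theorem~\ref{thm:DG} and \eqref{eq:FkRk}. The third follows from the second and \eqref{eq:coarea}.
\end{proof}

\subsection{Derivatives of the heat kernel on the diagonal}
We first show that differentiation along a field in $\Vect$ almost commutes with $P_t$. It is essential that the function $G_t$ below does not depend on $f$.

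\begin{lemma}\label{lem:commutator}
Let $v\in\Vect$. There is a family of nonnegative functions $(G_t)_{0<t\le1}$, bounded in $L^2(\meas)$, such that for every $t\in(0,1]$ and every $f\in H^{1,2}(X)$ with bounded gradient
\begin{equation}\label{eq:commutator}
\abs{v\cdot\nabla P_tf-e^{-2Kt}P_t(v\cdot\nabla f)}\le\sqrt t\norm{\nabla f}_\infty G_t\qquad\text{$\meas$-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Consider the symmetric bilinear map
\[
Q_t(a,b):=e^{-2Kt}P_t(a\cdot b)-\hodge_ta\cdot\hodge_tb\in L^1(\meas)\,,\qquad a,b\in L^2(TX)\,.
\]
By \eqref{eq:BE}, outside a negligible set we have $Q_t(v+\lambda\nabla f,v+\lambda\nabla f)\ge0$ for all rational $\lambda$. This gives the Cauchy--Schwarz inequality
\[
Q_t(v,\nabla f)^2\le Q_t(\nabla f,\nabla f)\,Q_t(v,v)\le e^{-2Kt}\norm{\nabla f}_\infty^2Q_t(v,v)\qquad\text{$\meas$-a.e.}
\]
Again by \eqref{eq:BE}, we have $\abs{\nabla P_tf}\le e^{-Kt}\norm{\nabla f}_\infty$ and
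\[
v\cdot\nabla P_tf-e^{-2Kt}P_t(v\cdot\nabla f)=(v-\hodge_tv)\cdot\nabla P_tf-Q_t(v,\nabla f)\,.
\]
Therefore \eqref{eq:commutator} holds with
\[
G_t:=\frac{e^{-Kt}}{\sqrt t}\Big(\abs{v-\hodge_tv}+\sqrt{Q_t(v,v)}\Big)\,.
\]
Since $P_t$ preserves integrals,
\[
\int Q_t(v,v)\di\meas=e^{-2Kt}\norm{v}_2^2-\norm{\hodge_tv}_2^2\le(e^{-2Kt}-1)\norm{v}_2^2+2\norm{v}_2\norm{v-\hodge_tv}_2\,.
\]
By \eqref{eq:speed}, both this quantity and $\norm{v-\hodge_tv}_2$ are $O(t)$ on $(0,1]$. Hence $(G_t)$ is bounded in $L^2(\meas)$.
\end{proof}

The idea is now to evaluate \eqref{eq:commutator} at $x$ with $f=p_t^x$. The first term becomes $\frac12v\cdot\nabla q_t(x)$, and the second can be integrated by parts. As the exceptional set in \eqref{eq:commutator} depends on $f$, we take $f=p_t^z$ for countably many $z$ and then let $z$ tend to $x$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Fix $t\in(0,1]$ and an open ball $B$. Let $L$ be the Lipschitz constant of $x\mapsto p_t^x\in L^2(\meas)$ on $B$, and let $z\in B$. The function
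\[
x\mapsto q_t(x)-2P_tp_t^z(x)+q_t(z)=\norm{p_t^x-p_t^z}_2^2
\]
is the square of a function which is $L$-Lipschitz on $B$ and vanishes at $z$. Thus
\[
\abs{\tfrac12\nabla q_t-\nabla P_tp_t^z}\le L^2\dist(\cdot,z)\qquad\text{$\meas$-a.e.\ in $B$}\,.
\]
We combine this with \eqref{eq:commutator} for $f=p_t^z$ and with \eqref{eq:kernel}. For $\meas$-a.e.\ $x\in B$ we obtain
\begin{equation}\label{eq:frozen}
\tfrac12\abs{v\cdot\nabla q_t}(x)\le L^2\dist(x,z)\abs{v}(x)+Cq_t(z)G_t(x)+C\abs{\int p_t^x\,v\cdot\nabla p_t^z\di\meas}\,.
\end{equation}
In the last integral write $p_t^x=(p_t^x-p_t^z)+p_t^z$. Since $(p_t^z)^2\in H^{1,2}(X)$, an integration by parts and \eqref{eq:kernel} give
\begin{equation}\label{eq:parts}
\begin{split}
\abs{\int p_t^x\,v\cdot\nabla p_t^z\di\meas}
&\le\norm{p_t^x-p_t^z}_2\norm{v}_2\norm{\nabla p_t^z}_\infty+\frac12\abs{\int(p_t^z)^2\div v\di\meas}\\
&\le Cq_t(z)\Big(t^{-1/2}L\,\dist(x,z)\norm{v}_2+P_t(\abs{\div v})(z)\Big)\,.
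\end{split}
\end{equation}
For $\meas$-a.e.\ $x\in B$, inequality \eqref{eq:frozen} holds for all $z$ in a fixed countable dense subset of $B$. Insert \eqref{eq:parts} and let $z\to x$ within this subset. The terms containing $L$ vanish in the limit, and the functions $q_t$ and $P_t(\abs{\div v})$ are continuous. Dividing by $q_t(x)$, and recalling that $B$ is arbitrary, we get
\[
\abs{v\cdot\nabla\log q_t}\le C\big(G_t+P_t(\abs{\div v})\big)\qquad\text{$\meas$-a.e.\ in $X$}\,.
\]
The right-hand side has $L^2$ norm at most $C(\norm{G_t}_2+\norm{\div v}_2)$, which is bounded in $t$.
\end{proof}

\subsection{From the reference measure to the total variation}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Set $\ell:=\liminf_j\int g_j\di\abs{Df}$. Since $g_j\le1$, it suffices to prove that $\abs{Df}(X)\le\ell$.

Fix $s\in(0,1]$ and $w\in L^2(TX)$ with $\abs{w}\le1$, and let $v:=\hodge_sw\in\Vect$. By \eqref{eq:BE}, $\abs{v}\le e^{-Ks}$. For every $\varphi\in\Lip_c(X)$, testing $\div v$ against $\varphi g_j\in\Lip_c(X)$ gives
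\begin{equation}\label{eq:leibniz}
-\int\varphi\,(g_j\div v+v\cdot\nabla g_j)\di\meas=\int g_j\,v\cdot\nabla\varphi\di\meas\,.
\end{equation}
The right-hand side is at most $e^{-Ks}\int g_j\abs{\nabla\varphi}\di\meas$. Choosing $\varphi=f_i$ as in Remark~\ref{rem:approx} and letting $i\to\infty$, we find
\[
-\int f\,(g_j\div v+v\cdot\nabla g_j)\di\meas\le e^{-Ks}\int g_j\di\abs{Df}\,.
\]
By the assumptions on $g_j$, the function in brackets converges to $\div v$ in $L^2(\meas)$ as $j\to\infty$. Hence, by \eqref{eq:duality},
\[
\int w\cdot\nabla P_sf\di\meas=-\int f\div v\di\meas\le e^{-Ks}\ell\,.
\]
Taking the supremum over $w$ yields $\int\abs{\nabla P_sf}\di\meas\le e^{-Ks}\ell$. The functions $P_sf$ are locally Lipschitz and converge to $f$ in $L^1(\meas)$ as $s\downarrow0$. The definition of the total variation now gives $\abs{Df}(X)\le\ell$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

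\begin{remark}[Existence of the essential dimension]\label{rem:essdim}
Lemma~\ref{lem:dimension} and Proposition~\ref{prop:key} do not rely on \eqref{eq:essdim}. In fact they imply it, given that $\meas(X\setminus\bigcup_k\Reg_k)=0$ by \cite{MondinoNaber19}. Choose any $n$ with $\meas(\Reg_n)>0$ and define $g_j$ by \eqref{eq:gj}. Then $g_j\to\chi:=\chi_{\Reg_n}$ $\meas$-a.e., and $\norm{v\cdot\nabla g_j}_2\to0$ for every $v\in\Vect$. Identity \eqref{eq:leibniz} holds for every $v=\hodge_sw\in\Vect$ and $\varphi\in\Lip_c(X)$. Letting $j\to\infty$ in it and using \eqref{eq:duality}, we obtain
\[
\nabla P_s(\varphi\chi)=\hodge_s(\chi\nabla\varphi)\qquad\text{for every $s>0$}\,.
\]
As $s\downarrow0$, this shows that $\varphi\chi\in H^{1,2}(X)$, with bounded gradient $\chi\nabla\varphi$. By the Sobolev-to-Lipschitz property, and since $\varphi$ is arbitrary, $\chi$ has a continuous representative. It takes only the values $0$ and $1$, and $X$ is connected, so $\chi=1$ $\meas$-a.e.
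\end{remark}

\end{document}
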